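\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Participation Forces Welfare Maximization up to a Phantom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the randomized mechanisms that satisfy group participation when agents have skew-symmetric bilinear (SSB) utility functions. On every symmetric domain of full dimension, a mechanism whose range is not contained in a line satisfies participation if and only if it maximizes the joint welfare of the agents and one fixed phantom agent over a fixed convex set of lotteries. Earlier results by \citet{BBH} derive welfare maximization from participation, homogeneity, and further axioms. Our characterization needs none of these additional axioms, and it does not need anonymity. In voting, it implies that a rule that satisfies participation and lets a lone voter choose is within one vote of a maximal lottery, and this bound is tight. We also show that, with four or more alternatives, participation for groups of bounded size does not single out maximal lotteries, even among homogeneous Condorcet extensions.
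\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite set $A$ of alternatives and write $\Delta(A)\subseteq\mathbb R^A$ for the set of \emph{lotteries}. An alternative is identified with the lottery that selects it for sure. An \emph{SSB function} \citep{Fish82} is a skew-symmetric matrix $\phi\in\mathbb R^{A\times A}$, viewed as the bilinear form $\phi(p,q)=p^{\mathsf T}\phi q$. Lottery $p$ is weakly preferred to $q$ if $\phi(p,q)\ge0$. With $\|\phi\|=\max_{x,y\in A}|\phi(x,y)|$, we have $|\phi(p,q)|\le\|\phi\|$ for all lotteries. A linear function $u$ on $\mathbb R^A$ gives rise to the \emph{von Neumann--Morgenstern (vNM) function} $\phi^u$, where $\phi^u(p,q)=u(p)-u(q)$ for $p,q\in\Delta(A)$.

A \emph{domain} $\Phi$ is a non-empty set of SSB functions. It is \emph{symmetric} if $\Phi=-\Phi$ and \emph{spanning} if its linear span contains all SSB functions. A \emph{profile} $P=(\phi_i)_{i\in N}$ assigns an element of $\Phi$ to each member of a finite non-empty set of agents $N\subseteq\mathbb N$. Its \emph{aggregate} is $\phi^P=\sum_{i\in N}\phi_i$. Two profiles are \emph{disjoint} if they have no agent in common, and $Q$ \emph{extends} $P$ if $P$ arises from $Q$ by deleting agents.

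A \emph{mechanism} $f$ maps each profile to a lottery. It may depend on the names of the agents. It is \emph{welfare-maximizing} if $\phi^P(f(P),q)\ge0$ for all profiles $P$ and lotteries $q$. It satisfies \emph{participation} if no group loses welfare by joining, that is,
\[
(\phi^Q-\phi^P)(f(Q),f(P))\ge0\quad\text{whenever $Q$ extends $P$.}\tag{participation}
\]

\citet{BBH} introduced this axiom and proved that welfare-maximizing mechanisms satisfy it. They also gave two partial converses for homogeneous mechanisms. One assumes a form of Condorcet-consistency, and the other assumes cancellation and non-imposition. We determine what participation implies on its own.

A \emph{phantom} consists of a convex set $C\subseteq\Delta(A)$ and a function $\sigma\colon C\times C\to\mathbb R$ that is skew-symmetric and concave in its first argument. We say that $f$ \emph{maximizes welfare with a phantom} if there is a phantom such that, for every profile $P$, $f(P)\in C$ and
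\[
\phi^P(f(P),q)+\sigma(f(P),q)\ge0\quad\text{for all }q\in C.\tag{phantom welfare}
\]
The phantom is the same for all profiles and all numbers of agents. If $C$ is non-empty and compact and $\sigma$ is continuous, such a mechanism exists by the minimax theorem. The term is borrowed from the phantom voters in the generalized median rules of \citet{Moul80}.

Our main result, Theorem~\ref{thm:main}, states that on symmetric and spanning domains these are the only mechanisms that satisfy participation, apart from some whose range lies on a line. In form, it resembles the theorem of \citet{Robe79} on affine maximizers, which concerns strategyproofness with transfers. Section~\ref{sec:ordinal} applies it to voting.

\section{Participation and Phantom Welfare}\label{sec:main}

Given a mechanism $f$ and profiles $P,Q$ with $p=f(P)$ and $q=f(Q)$, let
\[
\gamma(P,Q)=\phi^P(q,p)+\phi^Q(p,q)=-(\phi^Q-\phi^P)(q,p).
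\]
This quantity is symmetric in $P$ and $Q$. Participation says that $\gamma(P,Q)\le0$ if one of the profiles extends the other. We call $f$ \emph{monotone} if $\gamma(P,Q)\le0$ for \emph{all} profiles $P$ and $Q$.

The first lemma links monotonicity to phantoms. One direction is the argument of \citet[Theorem~1]{BBH}. The other adapts the representation of monotone operators by skew-symmetric saddle functions due to \citet{Krau85}.

\begin{lemma}\label{lem:phantom}
A mechanism is monotone if and only if it maximizes welfare with a phantom.
\end{lemma}

\begin{proof}
If $f$ maximizes welfare with a phantom, $p=f(P)$, and $q=f(Q)$, then $\gamma(P,Q)\le\sigma(p,q)+\sigma(q,p)=0$.

Conversely, let $f$ be monotone and let $C$ be the convex hull of its range. For $p,q\in C$, define
\[
\alpha(p,q)=\sup\sum_i\lambda_i\,\phi^{P_i}(q,f(P_i)),
\]
where the supremum is over all representations of $p$ as a finite convex combination $\sum_i\lambda_if(P_i)$. Since representations can be mixed, $\alpha$ is concave in $p$. As a supremum of linear functions, it is convex in $q$. For any representations $p=\sum_i\lambda_if(P_i)$ and $q=\sum_j\mu_jf(Q_j)$,
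\[
\sum_i\lambda_i\phi^{P_i}(q,f(P_i))+\sum_j\mu_j\phi^{Q_j}(p,f(Q_j))=\sum_{i,j}\lambda_i\mu_j\gamma(P_i,Q_j)\le0.
\]
So $\alpha$ is finite and $\alpha(p,q)+\alpha(q,p)\le0$. The function $\sigma(p,q)=\frac12(\alpha(p,q)-\alpha(q,p))$ is therefore skew-symmetric, concave in $p$, and at least $\alpha(p,q)$. In particular, $\sigma(f(P),q)\ge\phi^P(q,f(P))$ for all $P$ and all $q\in C$.
\end{proof}

The main task is to derive monotonicity from participation. Let $\Phi$ be symmetric. Then the set $\Lambda$ of all aggregates is the additive group generated by $\Phi$. Every $\chi\in\Lambda$ is the aggregate of a profile that avoids any given finite set of agents. It follows that
\begin{equation}\label{eq:ext}
\begin{gathered}
\text{finitely many pairwise disjoint profiles have a common extension}\\
\text{with any prescribed aggregate }\chi\in\Lambda.
\end{gathered}
\end{equation}
\citet{BBH} use extensions of this kind to reach a profile whose outcome is fixed by their other axioms. We have no such profile at our disposal, so we will choose $\chi$ in such a way that the unknown outcome drops out of the inequalities.

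Two notions measure how freely $\chi$ can be chosen. First, let
\[
\rho=\sup_{\psi\in\spn\Phi}\ \inf_{\chi\in\Lambda}\|\psi-\chi\|.
\]
Rounding coefficients in a basis taken from $\Phi$ shows that $\rho$ is finite. Second, let $H\subseteq\mathbb R^A$ be the linear span of the range of $f$. For a lottery $s\in H$, let $E_s$ be the space of linear functions on $H$ that vanish at $s$. We call $s$ \emph{generic} if the subgroup $\{\chi(\cdot,s)|_H\colon\chi\in\Lambda\}$ is dense in $E_s$.

The averaging step in the next proof is familiar from the theory of monotone operators \citep{DeFl64}.

\begin{lemma}\label{lem:average}
Let $\Phi$ be a symmetric domain whose span contains all vNM functions. Let $P_1,\dots,P_n$ be profiles and $c\ge0$. Suppose that every $\chi\in\Lambda$ is the aggregate of a profile $R$ with $\gamma(P_i,R)\le c$ for all $i$. Then, for every convex combination $s=\sum_i\lambda_if(P_i)$,
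\[
\sum_{i<j}\lambda_i\lambda_j\gamma(P_i,P_j)\le c+\rho.
\]
If $s$ is generic, the left-hand side is at most $c$.
\end{lemma}

\begin{proof}
Define the linear function $u(r)=\sum_i\lambda_i\phi^{P_i}(r,f(P_i))$. Expanding $s$ shows that the left-hand side equals $u(s)$. Take $\chi\in\Lambda$ and a profile $R$ as in the statement, and let $r=f(R)$. Then
\[
u(r)+\chi(s,r)=\sum_i\lambda_i\gamma(P_i,R)\le c,
\]
which rearranges to
\[
u(s)\le c+(\chi-\phi^u)(r,s).
\]
The last term is at most $\|\chi-\phi^u\|$, and taking the infimum over $\chi$ gives the first bound. If $s$ is generic, we can choose $\chi$ so that $\chi(\cdot,s)$ is arbitrarily close to $\phi^u(\cdot,s)$, uniformly on the compact set $H\cap\Delta(A)$. This set contains $r$, so the second bound follows.
\end{proof}

The first bound already gives monotonicity up to an error that does not depend on the profiles.

\begin{lemma}\label{lem:bounded}
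Let $\Phi$ be a symmetric domain whose span contains all vNM functions. If $f$ satisfies participation, then $\gamma(P,Q)\le20\rho$ for all profiles $P$ and $Q$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:average} to $P$ and $Q$ with equal weights. If they are disjoint, \eqref{eq:ext} and participation allow us to take $c=0$, so $\gamma(P,Q)\le4\rho$. For arbitrary $P$ and $Q$, every $\chi\in\Lambda$ is the aggregate of a profile disjoint from both. We may thus take $c=4\rho$ and obtain $\gamma(P,Q)\le4(4\rho+\rho)$.
\end{proof}

On the discrete domains that arise in voting, $\rho$ is positive. We remove the error by showing that almost all lotteries are generic. We use Kronecker's approximation theorem in the following form \citep[Chapter~VII, \S1]{Bour66}: if a subgroup $G$ of a finite-dimensional real vector space is not dense, then some non-zero linear functional takes only integer values on $G$. By a \emph{line} we mean an affine line in the affine hull of $\Delta(A)$.

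\begin{lemma}\label{lem:generic}
If $\Phi$ is symmetric and spanning, the non-generic lotteries in $H$ are covered by countably many lines.
\end{lemma}

\begin{proof}
Let $s\in H$ be a non-generic lottery. Every non-zero linear functional on $E_s$ is the evaluation at some $h\in H$ that is not a multiple of $s$. By Kronecker's theorem, there is such an $h$ with $\chi(h,s)\in\mathbb Z$ for all $\chi\in\Lambda$.

Fix a basis $\psi_1,\dots,\psi_d\in\Phi$ of the space of SSB functions. The integers $\psi_1(h,s),\dots,\psi_d(h,s)$ determine $\psi(h,s)$ for every SSB function $\psi$. Hence they determine the matrix $hs^{\mathsf T}-sh^{\mathsf T}$ and its column space $\spn\{h,s\}$. So $s$ belongs to one of countably many two-dimensional subspaces, each of which meets the affine hull of $\Delta(A)$ in a line.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a symmetric and spanning domain, and let $f$ be a mechanism whose range is not contained in a line. The following are equivalent.
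\begin{enumerate}
\item[(i)] $f$ satisfies participation.
\item[(ii)] $f$ is monotone.
\item[(iii)] $f$ maximizes welfare with a phantom.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phantom}, (ii) and (iii) are equivalent, and (ii) implies (i) by definition. Assume (i).

We first claim that, for every line $\ell$ and every finite set of agents, there is a profile $R$ that avoids these agents and has $f(R)\notin\ell$. Choose a profile $P^*$ with $p^*=f(P^*)\notin\ell$ and a linear function $u$ that vanishes on $\ell$ and has $u(p^*)=1$. Given $t>0$, choose $R$ avoiding the given agents with $\|\phi^R-t\phi^u\|\le\rho+1$. If $f(R)\in\ell$, then
\[
\gamma(P^*,R)\ge-\|\phi^{P^*}\|+t-\rho-1.
\]
For large $t$, this contradicts Lemma~\ref{lem:bounded}, which proves the claim.

Now let $P_1$ and $P_2$ be any two profiles. By the claim, we can successively choose profiles $P_3,P_4,P_5$, each disjoint from all previous ones, whose three outcomes are not collinear. For $\lambda$ in the simplex of weights on $\{1,\dots,5\}$, let
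\[
s(\lambda)=\sum_i\lambda_if(P_i)\qquad\text{and}\qquad\Gamma(\lambda)=\sum_{i<j}\lambda_i\lambda_j\gamma(P_i,P_j).
\]
The image of the affine map $s(\cdot)$ is not contained in a line, so the preimage of each line has measure zero in the simplex. By Lemma~\ref{lem:generic}, $s(\lambda)$ is generic for a dense set of $\lambda$.

Suppose that $P_1$ and $P_2$ are disjoint. By \eqref{eq:ext} and participation, Lemma~\ref{lem:average} applies to $P_1,\dots,P_5$ with $c=0$. Thus $\Gamma\le0$ on a dense set and, by continuity, on the whole simplex. At $\lambda=(\frac12,\frac12,0,0,0)$, this gives $\gamma(P_1,P_2)\le0$.

Finally, let $P_1$ and $P_2$ be arbitrary. Every $\chi\in\Lambda$ is the aggregate of a profile $R$ disjoint from $P_1,\dots,P_5$, and $\gamma(P_i,R)\le0$ for all $i$ by the case just proved. So Lemma~\ref{lem:average} again applies with $c=0$, and $\gamma(P_1,P_2)\le0$ follows as before.
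\end{proof}

If $\rho=0$, Lemma~\ref{lem:bounded} makes the assumption on the range unnecessary. In particular, on the domain of all SSB functions and on the domain of all vNM functions, (i)--(iii) are equivalent for \emph{every} mechanism.

In general, the assumption is needed. Let $\Phi$ consist of the SSB functions with entries in $\{-1,0,1\}$. Return $a$ if $\phi^P(a,b)\ge1$ and $b$ otherwise, but swap the two outcomes for one-agent profiles with $\phi^P(a,b)\in\{0,1\}$. A group that changes the outcome from $b$ to $a$ never decreases $\phi^P(a,b)$, and one that changes it from $a$ to $b$ never increases it. So participation holds, although $\gamma=1$ for two exceptional profiles with different outcomes.

Symmetry cannot be omitted either. On the spanning domain defined by $\phi(a,b),\phi(b,c),\phi(a,c)>0$, return $c$ for one agent, $b$ for two agents, and $a$ otherwise. This mechanism satisfies participation and is not monotone.

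We next recover ordinary welfare maximization. A mechanism is \emph{homogeneous} if $f(kP)=f(P)$ for all $P$ and $k\in\mathbb N$, where $kP$ consists of $k$ copies of each agent of $P$, named according to any fixed convention. It is \emph{maximal in range} if $\phi^P(f(P),f(Q))\ge0$ for all $P$ and $Q$. This is the case $\sigma=0$ of phantom welfare.

\begin{theorem}\label{thm:range}
Let $\Phi$ be a symmetric domain whose span contains all vNM functions. A homogeneous mechanism satisfies participation if and only if it is maximal in range.
\end{theorem}

\begin{proof}
A mechanism that is maximal in range is monotone. Conversely, assume participation and let $p=f(P)$ and $q=f(Q)$. By Lemma~\ref{lem:bounded},
\[
k\phi^P(q,p)+\phi^Q(p,q)=\gamma(kP,Q)\le20\rho
\]
for all $k$. Hence $\phi^P(q,p)\le0$.
\end{proof}

Call a mechanism \emph{onto} if every alternative belongs to its range. On the domains of Theorem~\ref{thm:range}, homogeneous onto mechanisms that satisfy participation are thus welfare-maximizing. The same holds on symmetric domains that are \emph{non-imposing}, meaning that for each $x\in A$ there is $\psi\in\Phi$ with $\psi(x,y)>0$ for all $y\ne x$.

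\begin{theorem}\label{thm:onto}
On a symmetric and non-imposing domain, a homogeneous onto mechanism satisfies participation if and only if it is welfare-maximizing.
\end{theorem}

\begin{proof}
Welfare-maximizing mechanisms are monotone. For the converse, fix $x\in A$, a profile $Q_0$ with $f(Q_0)=x$, and $\psi\in\Phi$ with $\psi(x,y)>0$ for all $y\ne x$. Suppose that one of two profiles $Q,Q'$ extends the other, $f(Q)=x$, and $\phi^{Q'}=\phi^Q+\psi$. Then $\psi(x,f(Q'))=\gamma(Q,Q')\le0$, so $f(Q')=x$.

Given a profile $P$, choose profiles $Q_j$ with aggregates $\phi^{Q_0}+j\psi$ for $j=1,2,3$ as follows: $Q_2$ is disjoint from $Q_0$ and $P$, $Q_1$ extends $Q_0$ and $Q_2$, and $Q_3$ extends $Q_2$ and $P$. The observation above gives $f(Q_1)=f(Q_2)=f(Q_3)=x$. Since $\gamma(P,Q_3)\le0$, we get
\[
\phi^P(x,f(P))\le\|\phi^{Q_0}+3\psi\|.
\]
The right-hand side does not depend on $P$. Applying this to $kP$ for all $k$ yields $\phi^P(x,f(P))\le0$. As $x$ was arbitrary, $f$ is welfare-maximizing.
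\end{proof}

Theorem~2 of \citet{BBH} has the same domain assumptions, but requires $x$ to be returned in \emph{every} profile in which it is the unique welfare-maximizing lottery. Theorem~\ref{thm:onto} only requires $x$ to be returned in \emph{some} profile. Their Theorem~3 assumes \emph{cancellation}, that is, invariance under adding two agents with opposite SSB functions. This assumption is redundant on the domains of Theorems~\ref{thm:range} and~\ref{thm:onto}.

It is not redundant on all symmetric domains. Let $A=\{x_1,x_2,x_3\}$, $\phi(x_1,x_2)=\phi(x_2,x_3)=\phi(x_3,x_1)=1$, and $\Phi=\{\pm\phi,\pm2\phi,\pm3\phi\}$. Return $x_j$ if all agents report $j\phi$, and the uniform lottery otherwise. Every agent is indifferent between the uniform lottery and any other. So this homogeneous onto mechanism satisfies participation, although it does not maximize welfare.

\section{Ordinal Mechanisms}\label{sec:ordinal}

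In voting, a preference relation over $A$ is encoded by setting $\phi(x,y)$ to $1$, $-1$, or $0$ according to whether $x$ is better than, worse than, or as good as $y$. An \emph{ordinal mechanism} is a mechanism on a symmetric domain of such matrices that contains all linear orders. This covers linear orders, weak orders, and arbitrary complete relations. Two linear orders that differ by a swap of adjacent alternatives $x$ and $y$ have matrices that differ only at $(x,y)$ and $(y,x)$, by $\pm2$. Hence $\Lambda$ contains every SSB function with even entries \citep[cf.][]{McGa53}. The domain is thus spanning, and all three theorems apply.

The aggregate $\phi^P$ is now the matrix of majority margins. A lottery $p$ with $\phi^P(p,q)\ge0$ for all lotteries $q$ is a \emph{maximal lottery} \citep{Fish84}. Alternative $x$ is a \emph{Condorcet winner} if $\phi^P(x,y)>0$ for all $y\ne x$, and a \emph{weak Condorcet winner} if these inequalities hold weakly. A \emph{Condorcet-consistent} mechanism returns the Condorcet winner whenever there is one.

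The following consequence of Theorem~\ref{thm:range} contains both characterizations of maximal lotteries by \citet[Corollaries~2 and~3]{BBH}.

\begin{corollary}\label{cor:ml}
A homogeneous and onto ordinal mechanism satisfies participation if and only if it returns maximal lotteries.
\end{corollary}

Homogeneity is also assumed in the characterizations of maximal lotteries by consistency axioms \citep{BBS16,BrBr26}. For participation, Theorem~\ref{thm:main} shows that dropping it costs at most one vote, however large the electorate.

\begin{corollary}\label{cor:one}
Let $|A|\ge3$, and let $f$ be an ordinal mechanism that satisfies participation and returns each alternative in some one-agent profile. Then, for every profile $P$ with $p=f(P)$ and every $x\in A$,
\[
\phi^P(x,p)\le1-p(x).
\]
The right-hand side cannot be replaced by a constant smaller than $1$, even for Condorcet-consistent mechanisms.
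\end{corollary}

\begin{proof}
The range of $f$ contains three alternatives, so $f$ is monotone by Theorem~\ref{thm:main}. If $Q$ is a one-agent profile with $f(Q)=x$, then $\phi^P(x,p)\le\phi^Q(x,p)\le1-p(x)$.

For tightness, let $0<\epsilon<1$, let $\psi$ be a linear order that ranks $x$ last, and let $f$ maximize welfare with the phantom $\sigma=\epsilon\psi$ on $\Delta(A)$. This mechanism satisfies participation. It is Condorcet-consistent because majority margins are integers. Choose $P$ with $\phi^P(x,y)=2n$ and $\phi^P(y,z)=\phi^P(z,x)=2$ such that $x,y,z$ beat all other alternatives. Let $\chi=\phi^P+\epsilon\psi$. Then $p=f(P)$ is proportional to $\chi(y,z)x+\chi(z,x)y+\chi(x,y)z$, and $\chi(x,p)=0$. Hence $\phi^P(x,p)=\epsilon(1-p(x))$, which tends to $\epsilon$ as $n\to\infty$.
\end{proof}

A slight strengthening of Condorcet-consistency removes the remaining error. This yields an exact characterization without homogeneity.

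\begin{corollary}\label{cor:weak}
Let $|A|\ge4$, and let $f$ be an ordinal mechanism that returns $x$ whenever $x$ is the only weak Condorcet winner. Then $f$ satisfies participation if and only if it returns maximal lotteries.
\end{corollary}

\begin{proof}
For each $x\in A$, take a profile $Q_x$ in which $x$ ties with all alternatives and the others form a majority cycle. Then $f(Q_x)=x$, so Theorem~\ref{thm:main} applies. If $f$ satisfies participation, then $\phi^P(x,f(P))=\gamma(P,Q_x)\le0$ for all $P$ and $x$. The converse follows from Lemma~\ref{lem:phantom}.
\end{proof}

The no-show paradox of \citet{Moul88} concerns abstention by a single voter, as does the notion of $\mathit{PC}$-participation studied by \citet{BLS23}. One may therefore hope that Corollary~\ref{cor:ml} only needs single voters, or at least small groups. Say that $f$ satisfies \emph{$k$-participation} if the participation inequality holds whenever $Q$ extends $P$ by at most $k$ agents. \citet{BBH} observed that their characterizations fail for a weaker axiom based on stochastic dominance. We show that they also fail for $k$-participation, whatever the value of $k$. This remains true for mechanisms that are \emph{anonymous} (invariant under renaming agents) and \emph{neutral} (equivariant under renaming alternatives).

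\begin{theorem}\label{thm:small}
Let $|A|\ge4$ and $k\in\mathbb N$. There is an anonymous, neutral, homogeneous, and Condorcet-consistent ordinal mechanism that satisfies cancellation and $k$-participation, but returns a non-maximal lottery whenever $\phi^P$ lies in a certain non-empty open cone.
\end{theorem}

\begin{proof}
We modify maximal lotteries in a thin region around a point at which they jump.

\emph{The jump.} Fix four alternatives $X=\{a,b,c,d\}$. Let $U$ be the open cone of SSB functions $\phi$ for which $\phi(a,b)$, $\phi(b,c)$, $\phi(c,a)$, $\phi(c,d)$, $\phi(d,b)$, and all $\phi(x,z)$ with $x\in X$ and $z\notin X$ are positive. No element of $U$ has a Condorcet winner. For $\phi\in U$, define
\begin{gather*}
v_\phi=a+\frac{\phi(c,a)\,b+\phi(a,b)\,c}{\phi(b,c)},\qquad
w_\phi=d+\frac{\phi(c,d)\,b+\phi(d,b)\,c}{\phi(b,c)},\\
\pi(\phi)=\phi(a,d)+\frac{\phi(a,b)\phi(c,d)-\phi(c,a)\phi(d,b)}{\phi(b,c)}.
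\end{gather*}
For every vector $q$ supported on $X$, direct computation gives
\begin{equation}\label{eq:vw}
\phi(v_\phi,q)=\pi(\phi)q(d)\qquad\text{and}\qquad\phi(w_\phi,q)=-\pi(\phi)q(a).
\end{equation}
Moreover, $\phi(v_\phi,z)$ and $\phi(w_\phi,z)$ are positive for $z\notin X$. Hence all maximal lotteries of $\phi$ are supported on $X$. If $\pi(\phi)>0$, they are supported on the cycle $\{a,b,c\}$, so the only maximal lottery is proportional to $v_\phi$. Likewise, it is proportional to $w_\phi$ if $\pi(\phi)<0$. From \eqref{eq:vw} we also get
\begin{equation}\label{eq:diff}
\pi(\phi')-\pi(\phi)=(\phi'-\phi)(v_{\phi'},w_\phi)\quad\text{for all }\phi,\phi'\in U.
\end{equation}

Take algebraically independent positive reals $t_1,\dots,t_4$ and define $\psi\in U$ by
\begin{gather*}
\psi(c,a)=t_1,\quad\psi(a,b)=t_2,\quad\psi(c,d)=t_3,\quad\psi(d,b)=t_4,\\
\psi(b,c)=1,\quad\psi(a,d)=t_1t_4-t_2t_3,
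\end{gather*}
with $\psi(x,z)=1$ and $\psi(z,z')=0$ for $x\in X$ and $z,z'\notin X$. Then $\pi(\psi)=0$. For an integral SSB function $\delta$, the number
\begin{align*}
\beta(\delta)=\delta(v_\psi,w_\psi)={}&\delta(a,d)+t_1\delta(b,d)+t_2\delta(c,d)+t_3\delta(a,b)\\
&+t_4\delta(a,c)+(t_1t_4-t_2t_3)\delta(b,c)
\end{align*}
is zero only if $\delta$ vanishes on $X\times X$.

The alternatives in $X$ are those whose row in $\psi$ has an irrational entry, and the six pairs in $X$ have distinct absolute margins. So a permutation $\tau$ of $A$ that moves an element of $X$ satisfies $\tau\psi\ne\psi$. As $\|\tau\psi\|=\|\psi\|$, the two matrices span different rays.

\emph{The region.} Let $s$ be the lottery proportional to $v_\psi+w_\psi$. For $\eta>0$, let
\[
h(\phi)=\eta\bigl(\eta\,\phi(b,c)-\|\phi-\phi(b,c)\psi\|\bigr)
\quad\text{and}\quad
B=\{\phi\in U\colon|\pi(\phi)|<h(\phi)\}.
\]
The set $B$ is an open cone containing $\psi$. Consider an integral $\phi\in B$ and one of the finitely many integral SSB functions $\delta$ with $\|\delta\|\le k$, and let $\phi'=\phi+\delta$. We have $\|\phi/\phi(b,c)-\psi\|<\eta$. Since $t_1$ is irrational, the smallest possible value of $\phi(b,c)$ tends to infinity as $\eta\to0$. Thus both $\phi/\phi(b,c)$ and $\phi'/\phi(b,c)$ tend to $\psi$, uniformly in $\phi$ and $\delta$. Also,
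\[
|h(\phi')-h(\phi)|\le\eta k(\eta+1+\|\psi\|).
\]
The vectors $v_\phi$ and $w_\phi$ are continuous in $\phi$ and invariant under scaling. The numbers $\delta(v_\psi,s)$ and $-\delta(w_\psi,s)$ are positive multiples of $\beta(\delta)$. Using \eqref{eq:diff}, we can therefore fix $\eta$ so small that the following hold for all such $\phi$ and $\delta$.
\begin{enumerate}
\item[(a)] $\phi'\in U$, and $\phi'\notin\tau B$ for every permutation $\tau$ that moves an element of $X$.
\item[(b)] If $\beta(\delta)\ne0$, then $|\pi(\phi')-\pi(\phi)|>|h(\phi')-h(\phi)|$, and each of $\pi(\phi')-\pi(\phi)$, $\delta(v_{\phi'},s)$, and $-\delta(w_{\phi'},s)$ has the sign of $\beta(\delta)$.
\end{enumerate}

\emph{The mechanism.} For integral $\phi$, let $g(\phi)=\tau s$ if $\phi\in\tau B$ for some permutation $\tau$. Otherwise, let $g(\phi)$ be the maximal lottery of least Euclidean norm. This is well defined by (a) with $\delta=0$, because permutations that fix $X$ pointwise preserve $B$ and $s$. The mechanism $f(P)=g(\phi^P)$ is anonymous, neutral, homogeneous, and Condorcet-consistent, and it satisfies cancellation. By \eqref{eq:vw}, $s$ is not maximal anywhere on the non-empty open cone $\{\phi\in B\colon\pi(\phi)\ne0\}$. This cone contains matrices with even entries, and hence aggregates of profiles.

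For $k$-participation, it suffices to show that $\delta(g(\phi'),g(\phi))\ge0$ for integral $\phi$ and $\phi'=\phi+\delta$ with $\|\delta\|\le k$. This holds if both lotteries are maximal. The inequality is unchanged by exchanging $\phi$ and $\phi'$ or by renaming alternatives, so we may assume that $\phi\in B$ and $g(\phi)=s$. If $\phi'\in B$, both outcomes coincide. Otherwise, (a) shows that $g(\phi')$ is maximal and supported on $X$, and that $|\pi(\phi')|\ge h(\phi')$. There are three cases.
\begin{itemize}
\item If $\beta(\delta)=0$, then $\delta$ vanishes on $X\times X$ and $\delta(g(\phi'),s)=0$.
\item If $\beta(\delta)>0$, then (b) gives $\pi(\phi')+h(\phi')>\pi(\phi)+h(\phi)>0$. This forces $\pi(\phi')>0$. So $g(\phi')$ is proportional to $v_{\phi'}$, and $\delta(g(\phi'),s)>0$ by (b).
\item If $\beta(\delta)<0$, then (b) gives $\pi(\phi')-h(\phi')<\pi(\phi)-h(\phi)<0$. This forces $\pi(\phi')<0$. So $g(\phi')$ is proportional to $w_{\phi'}$, and $\delta(g(\phi'),s)>0$ by (b).\qedhere
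\end{itemize}
\end{proof}

For three alternatives, $1$-participation does not suffice either. Take the mechanism, also used as an example by \citet{BBH}, that picks the Condorcet winner when there is one and randomizes uniformly otherwise. A single voter cannot replace one Condorcet winner by another. A voter who makes $x$ the Condorcet winner prefers $x$ to some alternative, and thus weakly prefers $x$ to the uniform lottery. The reverse holds for a voter who deprives $x$ of this status. We do not know whether some larger bound on the group size suffices for three alternatives.

\begin{thebibliography}{13}

\bibitem[Bourbaki(1966)]{Bour66}
N.~Bourbaki. \emph{General Topology, Part 2}. Addison-Wesley, 1966.

\bibitem[Brandl and Brandt(2026)]{BrBr26}
F.~Brandl and F.~Brandt. Consistent probabilistic social choice revisited. arXiv:2606.10998, 2026.

\bibitem[Brandl et~al.(2015)]{BBH}
F.~Brandl, F.~Brandt, and J.~Hofbauer. Welfare maximization entices participation. arXiv:1508.03538, 2015. Journal version in \emph{Games and Economic Behavior}, 114:308--314, 2019. Statement numbers refer to the arXiv version.

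\bibitem[Brandl et~al.(2016)]{BBS16}
F.~Brandl, F.~Brandt, and H.~G. Seedig. Consistent probabilistic social choice. \emph{Econometrica}, 84(5):1839--1880, 2016.

\bibitem[Brandt et~al.(2023)]{BLS23}
F.~Brandt, P.~Lederer, and W.~Suksompong. Incentives in social decision schemes with pairwise comparison preferences. \emph{Games and Economic Behavior}, 142:266--291, 2023.

\bibitem[Debrunner and Flor(1964)]{DeFl64}
H.~Debrunner and P.~Flor. Ein Erweiterungssatz f\"ur monotone Mengen. \emph{Archiv der Mathematik}, 15:445--447, 1964.

\bibitem[Fishburn(1982)]{Fish82}
P.~C. Fishburn. Nontransitive measurable utility. \emph{Journal of Mathematical Psychology}, 26(1):31--67, 1982.

\bibitem[Fishburn(1984)]{Fish84}
P.~C. Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Review of Economic Studies}, 51(4):683--692, 1984.

\bibitem[Krauss(1985)]{Krau85}
E.~Krauss. A representation of arbitrary maximal monotone operators via subgradients of skew-symmetric saddle functions. \emph{Nonlinear Analysis}, 9(12):1381--1399, 1985.

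\bibitem[McGarvey(1953)]{McGa53}
D.~C. McGarvey. A theorem on the construction of voting paradoxes. \emph{Econometrica}, 21(4):608--610, 1953.

\bibitem[Moulin(1980)]{Moul80}
H.~Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}, 35(4):437--455, 1980.

\bibitem[Moulin(1988)]{Moul88}
H.~Moulin. Condorcet's principle implies the no show paradox. \emph{Journal of Economic Theory}, 45(1):53--64, 1988.

\bibitem[Roberts(1979)]{Robe79}
K.~Roberts. The characterization of implementable choice rules. In J.-J. Laffont, editor, \emph{Aggregation and Revelation of Preferences}. North-Holland, 1979.

\end{thebibliography}

\end{document}
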